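\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\title[A filtration proof of localization]{A filtration proof of the localization theorems for $THH$ and $TC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aW}{\mathcal{W}}
\newcommand{\aZ}{\mathcal{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\on}{\mathbin{\mathrm{on}}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

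\begin{document}

\begin{abstract}
We give a short proof of the Blumberg--Mandell localization theorem for
$THH$, $TR$, and $TC$ of small spectral categories. We filter the cyclic
bar construction by counting the objects that lie outside a given
subcategory, and we identify the filtration quotients up to isomorphism.
They are built from the mapping spectra of the Verdier quotient, and both
localization and Morita invariance follow. The proof does not use $THH$
with coefficients, cyclic invariance of traces, or Bousfield localization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization sequences allow an invariant of a scheme to be studied one
open subset at a time. The model is the theorem of Thomason and Trobaugh
\cite[7.4]{TT}, which identifies the fiber of the restriction map
$K(X)\to K(U)$ on non-connective $K$-theory with the $K$-theory of the
perfect complexes supported on $X-U$. Keller \cite{Keller} proved a
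localization theorem for Hochschild and cyclic homology that applies to
Verdier quotients of DG-categories in general. Blumberg and Mandell
\cite{BM} extended it to spectral categories and to topological
Hochschild homology ($THH$), topological cyclic homology ($TC$), and the
intermediate theory $TR$.

This paper gives a simpler proof of their theorem. An exact functor of
triangulated categories is called \emph{cofinal} if it is fully faithful
and every object of the target is a retract of an object in the image.

\begin{thm}[{\cite[7.1]{BM}}]\label{main}
Suppose that $\aB$ and $\aC$ are small pretriangulated spectral categories
and that $F\colon\aB\to\aC$ is a spectral functor. Write $\aA\subset\aB$
for the full subcategory of objects that become zero in $\pi_0\aC$, and
assume that $\pi_0\aB/\pi_0\aA\to\pi_0\aC$ is cofinal. Then for $E=THH$,
$TR$, or $TC$, there is a homotopy cofibration sequence
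\[
E(\aA)\to E(\aB)\to E(\aC)\to\Sigma E(\aA)
\]
whose first two maps are induced by the inclusion and by $F$.
\end{thm}

We prove the more general form for maps of pairs \cite[7.2, 7.3]{BM} as
Theorem~\ref{pairs} below. The theorem for schemes \cite[1.1]{BM} then
follows from the usual facts about perfect complexes.

\begin{thm}\label{schemes}
Let $X$ be a quasi-compact quasi-separated scheme, $U$ a quasi-compact
open subscheme, and $E$ one of $THH$, $TR$, $TC$. There is a homotopy
cofibration sequence
\[
E(X\on(X-U))\to E(X)\to E(U)\to\Sigma E(X\on(X-U)).
\]
If $V$ is a quasi-compact open subscheme with $X=U\cup V$, then the
following square is homotopy cocartesian.
\[
\xymatrix@-1pc{E(X)\ar[r]\ar[d]&E(U)\ar[d]\\E(V)\ar[r]&E(U\cap V)}
\]
\end{thm}

The earlier proofs known to us pass through Hochschild homology with
coefficients in a bimodule. The shortest are Kaledin's condensed form of
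Keller's argument for DG-categories \cite[\S5.2]{Kaledin} and its
counterparts for traces in higher categories, due to Hoyois, Scherotzke,
and Sibilla \cite[\S3]{HSS} and Nikolaus \cite[\S7]{Nikolaus}. These and
the original proof \cite[\S7]{BM} have the following ingredients.
\begin{enumerate}
\item The $\aB$-bimodule $\aC$ is the cofiber of
$\aB\sma^L_{\aA}\aB\to\aB$.
\item $THH$ with coefficients is cyclically invariant (the
Dennis--Waldhausen argument), and so
$THH(\aB;\aB\sma^L_{\aA}\aB)\simeq THH(\aA)$.
\item The map $\aC\sma^L_{\aB}\aC\to\aC$ is a weak equivalence, and so
cyclic invariance also gives $THH(\aB;\aC)\simeq THH(\aC)$.
\item These identifications are compatible with the maps induced by the
functors.
\end{enumerate}

We keep only an objectwise form of the first ingredient and replace the
others by a regrouping of smash factors. The cyclic bar construction
$N(\aB)$ is assembled from words in the objects of $\aB$. Let $N^k$ be the
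part coming from words with at most $k$ letters outside $\aA$, so that
$N^0=N(\aA)$. Cutting each word at those letters gives an isomorphism
\[
N^k/N^{k-1}\cong\bigvee_{b_1,\dots,b_k\notin\aA}
S^{k-1}\sma Q(b_1,b_2)\sma\dots\sma Q(b_{k-1},b_k)\sma Q^2(b_k,b_1),
\]
where $Q$ and $Q^2$ collect the intervening letters from $\aA$. A single
calculation with fractions shows that both have the homotopy groups of the
mapping spectra of $\aC$. With $\aC$ in their place, the formula describes
the quotient of two consecutive skeleta of a cyclic bar construction. The
map induced by $F$ can therefore be checked to be a weak equivalence one
filtration quotient at a time. Morita invariance is the case in which all
the quotients vanish.

The spectrum $Q$ is the spectral version of the mapping complex in
Drinfeld's DG quotient \cite[3.1]{Drinfeld}, and a weakly equivalent
spectrum appears in \cite[\S7]{BM}. The calculation of its homotopy groups
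adapts Drinfeld's proof of \cite[3.4]{Drinfeld}. Filtering a Hochschild
complex according to the tensor factors outside an ideal is familiar from
Wodzicki's work on excision \cite{Wodzicki}. The passages from pairs to
sequences, from $THH$ to $TR$ and $TC$, and from categories to schemes
follow \cite{BM}. The contribution here is the displayed formula and its
use to prove localization, neither of which we have found in the
literature.

Section~\ref{secreview} fixes notation and collects standard facts.
The proof itself occupies Sections~\ref{secfilt} and~\ref{secloc}, and
Section~\ref{secappl} deduces Theorem~\ref{schemes}. Because \cite{BM}
defines $THH$ by B\"okstedt's construction, we include in
Section~\ref{secmodel} the known comparison of that construction with the
cyclic bar construction.

\section{Review of spectral categories and $THH$}\label{secreview}

All spectral categories are small and enriched in symmetric spectra of
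simplicial sets. We apply geometric realization to mapping spectra without
comment and work in the stable model category of symmetric spectra of
topological spaces \cite{MMSS}. We write $\pi_nX$ for the group of maps
$S^n\to X$ in the stable category. On cofibrant spectra, wedges, smash
products, quotients by cofibrations, and sequential colimits of
cofibrations all compute their derived functors.

A left (or right) $\aB$-module is a covariant (or contravariant) spectral
functor from $\aB$ to spectra. The homotopy category $\pi_0\aB$ embeds in
the derived category of right modules by $y\mapsto\aB(-,y)$, and $\aB$ is
\emph{pretriangulated} if the essential image is a triangulated
subcategory. In that case $\pi_0\aB$ is triangulated and
$\pi_n\aB(x,y)=\pi_0\aB(\Sigma^nx,y)$. Every left module $M$ then defines
an exact functor $y\mapsto M(y)$ from $\pi_0\aB$ to the stable category,
this being the restriction of $-\sma^L_{\aB}M$ to the representable
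modules. In the same way, derived extension of scalars shows that a
spectral functor of pretriangulated categories is exact on homotopy
categories.

A \emph{pair} $(\aB,\aA)$ is a spectral category with a full subcategory,
possibly empty. A map of pairs is a spectral functor that carries the
first subcategory into the second. For $\aB$ pretriangulated,
$\pi_0\aB/\pi_0\aA$ denotes the Verdier quotient by the thick subcategory
$\langle\aA\rangle$ generated by $\aA$.

\begin{prop}[{\cite[II.2]{Verdier}}]\label{fractions}
The objects that become zero in $\pi_0\aB/\pi_0\aA$ are those of
$\langle\aA\rangle$. For an object $y$, let $\aW_y$ be the full
subcategory of the undercategory $y\downarrow\pi_0\aB$ on the maps
$y\to y'$ with cone in $\langle\aA\rangle$. Then $\aW_y$ is filtered, and
\[
(\pi_0\aB/\pi_0\aA)(x,y)=\colim_{(y\to y')\in\aW_y}\pi_0\aB(x,y').
\]
\end{prop}

A spectral category is \emph{pointwise cofibrant} if its mapping spectra
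are cofibrant. A \emph{pointwise weak equivalence} is a spectral functor
that is the identity on objects and a weak equivalence on each mapping
spectrum. By \cite[6.3]{SS}, the spectral categories with a fixed object
set form a model category with pointwise weak equivalences and fibrations,
and its cofibrant objects are pointwise cofibrant. A spectral functor
$F\colon\aB_1\to\aB_2$ lifts to cofibrant replacements: pull the acyclic
fibration onto $\aB_2$ back to the object set of $\aB_1$ and use the
lifting axiom. Thus, up to pointwise weak equivalence, any map of pairs is
a map of pointwise cofibrant pairs. This replacement does not affect the
homotopy categories or their triangulations.

\begin{defn}
For a non-empty word $w=c_0\dotsm c_q$ in the objects of $\aB$, put
\[
\aB[w]=\aB(c_0,c_1)\sma\dots\sma\aB(c_{q-1},c_q)\sma\aB(c_q,c_0).
\]
Let $N_q(\aB)$ be the wedge of the $\aB[w]$ over all words with $q+1$
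letters. The face map $d_i$ \emph{deletes} the letter $c_i$, by composing
the two factors that meet at it. The cyclic bar construction is
\[
N(\aB)=\Bigl(\bigvee_{q\geq0}N_q(\aB)\sma\Delta^q_+\Bigr)\Big/\sim,
\]
where the relation deletes $c_i$ along the face $t_i=0$ of $\Delta^q$.
This is the fat realization: we make no identifications along
degeneracies.
\end{defn}

We write $THH(\aB)$ for the construction of B\"okstedt and
Dundas--McCarthy \cite{DM}. The next proposition is the many-object form
of Shipley's comparison theorem; see Section~\ref{secmodel}.

\begin{prop}\label{model}
The functor $THH$ takes pointwise weak equivalences to weak equivalences.
On pointwise cofibrant spectral categories, it is connected to $N$ by a
zigzag of natural weak equivalences.
\end{prop}

The definitions of $TR$ and $TC$ rest on the fact that $THH(\aB)$ is
naturally a cyclotomic spectrum \cite[\S2]{HM}, \cite[\S4]{BM}. In
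particular, it is a genuine $S^1$-spectrum with natural non-equivariant
weak equivalences $\Phi^{C_m}THH(\aB)\simeq THH(\aB)$, where $\Phi$
denotes geometric fixed points. For a fixed prime $p$, the spectra
$TR(\aB)$ and $TC(\aB)$ are homotopy limits of natural diagrams of the
derived fixed point spectra $THH(\aB)^{C_{p^n}}$.

\begin{prop}\label{cyclotomic}
If $THH$ takes a commutative square of spectral categories to a homotopy
cocartesian square, then so do $TR$ and $TC$.
\end{prop}

\begin{proof}
Let $T$ be the total homotopy cofiber of the square of $S^1$-spectra.
Geometric fixed points are exact, so $\Phi^{C_{p^n}}T\simeq T\simeq *$ for
all $n\geq0$. A genuine spectrum for a finite group is trivial if its
geometric fixed points are trivial for all subgroups \cite[XVI.6.4]{May}.
Hence $T^{C_{p^n}}\simeq *$, and each square of fixed point spectra is
homotopy cocartesian. For spectra this is the same as being homotopy
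cartesian, a property that passes to homotopy limits.
\end{proof}

\section{The filtration of the cyclic bar construction}\label{secfilt}

Throughout this section $(\aB,\aA)$ is a pair with $\aB$ pointwise
cofibrant; it need not be pretriangulated. Call an object \emph{inner} if
it belongs to $\aA$ and \emph{outer} otherwise. Let $J$ be the interval
$[0,\infty]$ based at $\infty$, so that $J^{\sma n}$ is the one-point
compactification of $[0,\infty)^n$.

\begin{defn}\label{defQ}
For an objectwise cofibrant left $\aB$-module $M$, define a left
$\aB$-module $QM$ by
\[
QM(y)=\Bigl(\bigvee_{n\geq0}\ \bigvee_{a_1,\dots,a_n\in\aA}
M(a_1)\sma\aB(a_1,a_2)\sma\dots\sma\aB(a_n,y)\sma J^{\sma n}\Bigr)\Big/\sim.
\]
The term for $n=0$ is $M(y)$. Where the $i$th coordinate of $J^{\sma n}$
is zero, the relation drops that coordinate and deletes $a_i$, using the
action on $M$ if $i=1$ and composition if $i>1$. We put
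\[
Q(x,-)=Q(\aB(x,-)),\qquad Q^2(x,-)=Q(Q(x,-)).
\]
\end{defn}

The filtration by $n$ exhibits $M\to QM$ as a sequential composite of
objectwise cofibrations. For $n\geq1$, its $n$th quotient is
\begin{equation}\label{length}
\bigvee_{a_1,\dots,a_n\in\aA}
S^n\sma M(a_1)\sma\aB(a_1,a_2)\sma\dots\sma\aB(a_n,-).
\end{equation}
In particular, $QM$ is again objectwise cofibrant. The spectra $Q(x,y)$
and $Q^2(x,y)$ are natural in maps of pairs, and they depend only on the
full subcategory spanned by $x$, $y$, and $\aA$.

\begin{thm}\label{filtration}
The spectrum $N(\aB)$ is the colimit of a sequence of cofibrations
$N(\aA)=N^0\to N^1\to\dotsb$, and for $k\geq1$ there is an isomorphism
\[
N^k/N^{k-1}\cong\bigvee_{b_1,\dots,b_k\ \mathrm{outer}}
S^{k-1}\sma Q(b_1,b_2)\sma\dots\sma Q(b_{k-1},b_k)\sma Q^2(b_k,b_1).
\]
The filtration and the isomorphisms are natural for maps of pairs that
take outer objects to outer objects.
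\end{thm}

\begin{proof}
The words with at most $k$ outer letters, counted with repetition, are
closed under deletion. Let $N^k$ be the part of $N(\aB)$ that they
define. We obtain $N^k$ from $N^{k-1}$ by attaching $\aB[w]\sma\Delta^q_+$
along $\aB[w]\sma\partial\Delta^q_+$ for the words $w$ with exactly $k$
outer letters, in order of length. So $N^{k-1}\to N^k$ is a cofibration.

For such a word, let $\partial_w\subset\Delta^q$ be the set of points at
which the coordinate of some outer letter is zero. Deleting an outer
letter leads into $N^{k-1}$, and so
\[
N^k/N^{k-1}=
\Bigl(\bigvee_w\aB[w]\sma\bigl(\Delta^q_+/(\partial_w)_+\bigr)\Bigr)\Big/\sim,
\]
where the relation now deletes only inner letters. Let $m=q+1-k$ be the
number of inner letters of $w$. Dividing all the coordinates by the sum of
the outer ones is a homeomorphism
\[
\Delta^q-\partial_w\cong(\Delta^{k-1}-\partial\Delta^{k-1})\times[0,\infty)^m,
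\]
whose inverse divides by the sum of all the coordinates. On one-point
compactifications it gives
$\Delta^q_+/(\partial_w)_+\cong S^{k-1}\sma J^{\sma m}$, with one copy of
$J$ for each inner letter. These homeomorphisms commute with inserting an
inner coordinate equal to zero. The relation therefore deletes an inner
letter where its coordinate in $J$ is zero, exactly as in
Definition~\ref{defQ}, and it does not involve $S^{k-1}$.

Each $w$ can be written uniquely as
\[
w=v_0\,b_1\,v_1\,b_2\dotsm b_k\,v_k,
\]
with the $b_i$ outer and the $v_i$ possibly empty words of inner letters.
Group the factors of $\aB[w]$, together with the copies of $J$, according
to the $k$ paths
\[
b_1v_1b_2,\quad\dots,\quad b_{k-1}v_{k-1}b_k,\quad b_kv_kv_0b_1.
\]
For fixed $b_1,\dots,b_k$, the words $v_i$ vary independently, and a
deletion affects only the group containing the deleted letter. Since the
smash product preserves colimits in each variable, we may form the wedge
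and impose the relation in each group separately. For $i<k$, the $i$th
group gives $Q(b_i,b_{i+1})$. In the last group, summing over $v_k$ gives
the module $Q(b_k,-)$ evaluated at the first letter of $v_0b_1$. Summing
over $v_0$ then applies $Q$ to this module and evaluates at $b_1$, which
gives $Q^2(b_k,b_1)$.

Each step depends only on which positions in a word are outer, and this
gives the naturality.
\end{proof}

\section{The localization theorem for pairs}\label{secloc}

We obtain Theorem~\ref{main} from the following statement, which has the
advantage of concerning a strictly commutative square.

\begin{thm}\label{pairs}
Let $F\colon(\aB_1,\aA_1)\to(\aB_2,\aA_2)$ be a map of pairs with $\aB_1$
and $\aB_2$ pretriangulated. Assume that
$\pi_0\aB_1/\pi_0\aA_1\to\pi_0\aB_2/\pi_0\aA_2$ is cofinal. Then for
$E=THH$, $TR$, or $TC$, the following square is homotopy cocartesian.
\[
\xymatrix@-1pc{E(\aA_1)\ar[r]\ar[d]&E(\aB_1)\ar[d]\\E(\aA_2)\ar[r]&E(\aB_2)}
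\]
\end{thm}

To apply Theorem~\ref{filtration}, we need the homotopy groups of $Q$ and
$Q^2$. They are given by the next lemma, which we prove at the end of the
section.

\begin{lem}\label{groups}
For a pair $(\aB,\aA)$ with $\aB$ pretriangulated and pointwise cofibrant,
there are isomorphisms
\[
\pi_nQ^2(x,y)\cong\pi_nQ(x,y)\cong(\pi_0\aB/\pi_0\aA)(\Sigma^nx,y)
\]
for all integers $n$, natural in maps of such pairs.
\end{lem}

A first consequence is Morita invariance (compare \cite[5.12]{BM}).

\begin{cor}\label{morita}
Let $\aA\subset\aB$ be full subcategories of a pretriangulated, pointwise
cofibrant spectral category $\aD$. If every object of $\aB$ lies in
$\langle\aA\rangle$, then $N(\aA)\to N(\aB)$ is a weak equivalence.
\end{cor}

\begin{proof}
For $x$ and $y$ in $\aB$, the spectrum $Q^2(x,y)$ is the same for
$(\aB,\aA)$ as for $(\aD,\aA)$. By Lemma~\ref{groups}, it is weakly
contractible. So are all the quotients in Theorem~\ref{filtration}.
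\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
By Propositions~\ref{model} and~\ref{cyclotomic}, we may assume that
$\aB_1$ and $\aB_2$ are pointwise cofibrant, and we need only show that
$N(\aB_1)/N(\aA_1)\to N(\aB_2)/N(\aA_2)$ is a weak equivalence.

We begin by duplicating objects to make $F$ injective on objects. Let
$r\colon\ob\aB_1\amalg\ob\aB_2\to\ob\aB_2$ be given by $F$ and the
identity, and define a spectral category $\aD$ by
\[
\ob\aD=\ob\aB_1\amalg\ob\aB_2,\qquad\aD(x,y)=\aB_2(rx,ry).
\]
Then $r\colon\aD\to\aB_2$ is an equivalence of enriched categories, and
$\aD$ is pretriangulated and pointwise cofibrant. We have $F=r\circ i$,
where $i\colon\aB_1\to\aD$ is the inclusion on objects and $F$ on mapping
spectra. Let $\aA'\subset\aB'\subset\aD$ be the full subcategories with
\[
\ob\aA'=\ob\aA_1\amalg\ob\aA_2,\qquad\ob\aB'=\ob\aB_1\amalg\ob\aA_2.
\]
Since $r$ induces an equivalence
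$\pi_0\aD/\pi_0\aA'\simeq\pi_0\aB_2/\pi_0\aA_2$, the functor $i$ induces a
cofinal functor $\pi_0\aB_1/\pi_0\aA_1\to\pi_0\aD/\pi_0\aA'$. The map in
question factors as
\[
N(\aB_1)/N(\aA_1)\xrightarrow{\ i\ }N(\aB')/N(\aA')\longrightarrow
N(\aD)/N(\aA')\xrightarrow{\ r\ }N(\aB_2)/N(\aA_2),
\]
and we show that all three maps are weak equivalences.

The map of pairs $(\aB_1,\aA_1)\to(\aB',\aA')$ is a bijection on outer
objects. The spectra $Q$ and $Q^2$ of its target may be computed in
$(\aD,\aA')$. Because $i$ is fully faithful on Verdier quotients,
Lemma~\ref{groups} shows that it is a weak equivalence on every $Q(x,y)$
and $Q^2(x,y)$. By Theorem~\ref{filtration}, it is a weak equivalence on
$N^k/N^{k-1}$ for all $k\geq1$. By induction it is one on every $N^k/N^0$,
and hence on the colimit. This settles the first map.

Every object of $\pi_0\aD/\pi_0\aA'$ is a retract of an object of $\aB'$,
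and so becomes zero in the further quotient $\pi_0\aD/\pi_0\aB'$. Thus
$\langle\aB'\rangle=\pi_0\aD$, and Corollary~\ref{morita} settles the
second map.

The third map has a section induced by the inclusions $\aB_2\subset\aD$
and $\aA_2\subset\aA'$. These are essentially surjective, so
Corollary~\ref{morita} applies to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\aZ\subset\aC$ be the full subcategory on the zero objects of
$\pi_0\aC$. Theorem~\ref{pairs} applies to both maps in
$(\aB,\aA)\to(\aC,\aZ)\leftarrow(\aC,\emptyset)$. Writing $C$ for the
homotopy cofiber, we get weak equivalences
\[
C\bigl(E(\aA)\to E(\aB)\bigr)\longrightarrow
C\bigl(E(\aZ)\to E(\aC)\bigr)\longleftarrow E(\aC)
\]
compatible with the maps from $E(\aB)$.
\end{proof}

We finish the argument with the calculation of homotopy groups.

\begin{proof}[Proof of Lemma~\ref{groups}]
Fix $y$. For an objectwise cofibrant left module $M$, put
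\[
\Lambda_n(M)=\colim_{(y\to y')\in\aW_y}\pi_nM(y').
\]
Since $\aW_y$ is filtered, $\Lambda_*$ takes objectwise cofibration
sequences to long exact sequences. It also preserves wedges and sequential
colimits of objectwise cofibrations. By Proposition~\ref{fractions},
\begin{equation}\label{representable}
\Lambda_n(\aB(x,-))=(\pi_0\aB/\pi_0\aA)(\Sigma^nx,y).
\end{equation}
We claim that both of the canonical maps
\begin{equation}\label{zigzag}
\Lambda_*(M)\longrightarrow\Lambda_*(QM)\longleftarrow\pi_*QM(y)
\end{equation}
are isomorphisms.

For $a$ in $\aA$, the functor $X\mapsto\Lambda_*(X\sma\aB(a,-))$ is a
homology theory on cofibrant spectra. It vanishes on the sphere by
\eqref{representable}, and so vanishes identically. Hence $\Lambda_*$
vanishes on all the quotients \eqref{length}, and the first map is an
isomorphism.

For $a$ in $\aA$, define a map $QM(a)\sma J\to QM(a)$ by replacing the
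word $a_1\dotsm a_n$ with $a_1\dotsm a_na$. The unit $S\to\aB(a,a)$
supplies the new smash factor, and the given copy of $J$ supplies the new
coordinate. This commutes with the deletion of $a_1,\dots,a_n$, so it is
well defined. It is the identity at $0$ and the trivial map at $\infty$,
so $QM(a)$ is contractible. As $QM$ is an exact functor on $\pi_0\aB$, it
vanishes on $\langle\aA\rangle$ and inverts every map $y\to y'$ in
$\aW_y$. The second map is therefore an isomorphism.

Applying \eqref{zigzag} to $M=Q(x,-)$ and to $M=\aB(x,-)$ gives
\[
\pi_nQ^2(x,y)\cong\Lambda_n(Q(x,-))\cong\pi_nQ(x,y)\cong\Lambda_n(\aB(x,-)),
\]
and \eqref{representable} identifies the last group. A map of pairs $F$
induces a functor $\aW_y\to\aW_{Fy}$ and hence a map of the diagrams
\eqref{zigzag} for these modules. Under \eqref{representable}, the
resulting map is the one given by the induced functor of Verdier
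quotients. This proves naturality.
\end{proof}

\section{Applications to schemes}\label{secappl}

Let $X$ be quasi-compact and quasi-separated. For a quasi-compact open
subscheme $U$, one defines $E(U)=E(\aP(U))$, where $\aP(U)$ is the
spectral category associated to a small DG-model of the derived category
of perfect complexes on $U$ \cite[\S8]{BM}. All that matters here is that
$\aP$ is a presheaf of pretriangulated spectral categories whose homotopy
categories are these derived categories, with the usual restriction
functors. For $Y=X-U$, let $\aP(X\on Y)\subset\aP(X)$ be the full
subcategory of complexes that are acyclic on $U$. It is pretriangulated,
and $E(X\on Y)$ means $E(\aP(X\on Y))$.

We use two results of Thomason and Trobaugh about derived categories.
\begin{enumerate}
\item The functor $\pi_0\aP(X)/\pi_0\aP(X\on Y)\to\pi_0\aP(U)$ is cofinal
\cite[5.2.2--5.2.4]{TT}.
\item If $V$ is a quasi-compact open subscheme containing $Y$, then
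restriction $\pi_0\aP(X\on Y)\to\pi_0\aP(V\on Y)$ is an equivalence
\cite[2.6.3]{TT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{schemes}]
The cofibration sequence follows from (1) and Theorem~\ref{main}. If
$X=U\cup V$, then $Y=V-(U\cap V)$, and the same argument applies to
$U\cap V\subset V$. The zigzag in the proof of Theorem~\ref{main} is
natural in $F$. The map between the horizontal homotopy fibers of the
square in the statement is therefore $E(X\on Y)\to E(V\on Y)$. This is a
weak equivalence by (2) and Theorem~\ref{pairs}, applied with $\aA_1$ and
$\aA_2$ empty.
\end{proof}

\section{Details of the comparison with B\"okstedt's model}\label{secmodel}

This section proves Proposition~\ref{model} and is independent of
Sections~\ref{secfilt}--\ref{secappl}. For ring spectra, the result is due
to Shipley \cite[4.2.8]{Shipley}, with a correction by Patchkoria and
Sagave \cite{PS}. We use the zigzag of Dotto, Malkiewich, Patchkoria,
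Sagave, and Woo \cite{DMPSW}, with a fibrant replacement inserted.

Let $\aI$ be the category of the finite sets $\{1,\dots,n\}$, $n\geq0$,
and injections. For an object $(n_0,\dots,n_q)$ of $\aI^{q+1}$, write
$n=n_0\amalg\dots\amalg n_q$. B\"okstedt's smash product is
\[
D(X^0,\dots,X^q)=\hocolim_{\aI^{q+1}}
\Omega^n\Sigma^\infty|X^0_{n_0}\sma\dots\sma X^q_{n_q}|.
\]
By \cite[4.2.3]{Shipley}, it is a model for the derived smash product, and
in particular it preserves weak equivalences in each variable. The
spectrum $THH(\aB)$ is the realization of the simplicial spectrum
\[
THH_q(\aB)=\hocolim_{\aI^{q+1}}\Omega^n\Sigma^\infty
\bigvee_{c_0,\dots,c_q}|\aB(c_q,c_0)_{n_0}\sma\aB(c_0,c_1)_{n_1}\sma\dots
\sma\aB(c_{q-1},c_q)_{n_q}|.
\]
The degeneracies come from inclusions of CW complexes by taking loops and
homotopy colimits, and so are levelwise Hurewicz cofibrations (see
\cite[\S3]{DMPSW}). We may therefore use the fat realization, which
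preserves degreewise weak equivalences.

\begin{proof}[Proof of Proposition~\ref{model}]
Up to weak equivalence, $\Omega^n\Sigma^\infty$ and homotopy colimits
preserve wedges and cofibration sequences. So $D$ preserves them in each
variable, and $THH_q(\aB)$ is weakly equivalent to the wedge over all
words of the spectra $D(\aB(c_q,c_0),\dots,\aB(c_{q-1},c_q))$. The first
assertion follows.

Let $R$ be a fibrant replacement functor. For a spectrum $Y$, put
\[
W_q(Y)=\hocolim_{\aI^{q+1}}\Omega^n\sh^nRY,\qquad(\sh^nRY)_m=(RY)_{n\amalg m}.
\]
Since $RY$ is an $\Omega$-spectrum, all maps in this diagram are level
equivalences. The map $Y\to W_q(Y)$ given by the initial object of
$\aI^{q+1}$ is therefore a weak equivalence. The canonical maps
\[
X^0_{n_0}\sma\dots\sma X^q_{n_q}\sma S^m\to(X^0\sma\dots\sma X^q)_{n\amalg m}
\]
induce a map $\alpha\colon D(X^0,\dots,X^q)\to W_q(X^0\sma\dots\sma X^q)$.
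Summing over words, they also induce the first map in the natural zigzag
\[
THH_q(\aB)\longrightarrow W_q(N_q(\aB))\longleftarrow N_q(\aB).
\]
Let a face operator act on the middle term by its action on $N_q(\aB)$,
by the functor $\aI^{q+1}\to\aI^q$ used for $THH$, and on $\Omega^n\sh^n$
by the resulting relabeling of the finite set $n$. Both maps then commute
with the face operators.

It remains to show that $\alpha$ is a weak equivalence for cofibrant
$X^0,\dots,X^q$. In each variable, its source and target preserve weak
equivalences, and they preserve wedges and cofibration sequences up to
weak equivalence. As the sphere generates the stable category, we may
assume that every $X^i$ is $S$. In that case both diagrams on $\aI^{q+1}$
consist of weak equivalences, and at the initial object $\alpha$ is the
weak equivalence $S\to RS$.
\end{proof}

\end{document}
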